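\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\HH}{H}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\an}{{\mathrm{an}}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title[Splitting patterns of quadratic forms]{Splitting patterns of quadratic forms:\\ periodic gaps and height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all dimensions that the anisotropic part of a quadratic form of given dimension
and given first Witt index can have over field extensions. It turns out that the gap made
by the first Witt index recurs periodically throughout the splitting pattern.
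We also obtain the complete list of splitting patterns of height three over fields of
characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Knebusch's theory of generic splitting~\cite{Kn} attaches to a quadratic form $q$ the set $S(q)$
of dimensions of its anisotropic parts over all field extensions. This set is the
\emph{splitting pattern} of $q$~\cite{HR}, and $|S(q)|-1$ is the \emph{height} of $q$.
It is an old problem to decide which sets occur. Knebusch described the forms of height one.
The patterns of height two were found by Vishik~\cite{Vi00}, who also made tables in small
dimensions~\cite{Vi04}. Karpenko determined the possible values of the first Witt
index~\cite{Ka03} and the holes in the dimensions of forms in $I^n$~\cite{Ka04}.
Further relations between higher Witt indices can be found in~\cite[\S\S~81--84]{EKM} and~\cite{Vi11}.

We settle two parts of this problem: we determine which dimensions can follow a given first
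Witt index, and which patterns have height three. The problem for arbitrary height remains open.

Let $q$ be anisotropic of dimension $N$ with first Witt index $i$, and let $N-i$ be an odd
multiple of $2^b$. We show that every element of $S(q)$ lies within $2^b-i$ of a multiple
of $2^{b+1}$ (Theorem~\ref{thm:gaps}). Conversely, there is a single such form attaining all
integers in $[0,N]$ of the right parity with this property (Theorem~\ref{thm:sharp}).
In particular, if $i=2^b$, then all higher Witt indices of $q$ are divisible by $2^b$.
This is classical for multiples of a $b$-fold Pfister form, but an example of Vishik
\cite[Lemma~7.1]{To} shows that $q$ need not be such a multiple. For quasilinear forms in
characteristic $2$ a large first index does force a divisibility of forms, by a theorem of
Scully~\cite{Sc}. Our argument is combinatorial: we apply Vishik's excellent
connections~\cite{Vi11} to all anisotropic kernels of $q$ at once.

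In height three, Theorem~\ref{thm:gaps} and Karpenko's results leave one doubtful series of even
patterns, namely $\{0,\,2^n,\,2^m-2^n,\,2^m-2^{n-1}\}$ with $m\ge n+2\ge4$. We rule it out in
Proposition~\ref{prop:excl}. To do so we find a binary summand in the interior of the motive of
the quadric, and attach a Galois cohomology class to it by the method of Izhboldin and
Vishik~\cite{IV}. This is the only place where characteristic zero is needed. The resulting list,
in both parities, is given in \S~\ref{sec:three}, Theorem~\ref{thm:three}.

The existence of all the patterns (Theorems~\ref{thm:sharp} and~\ref{thm:exist}) is proved by
means of sums and multiples of generic Pfister forms.

\section{Quadratic forms and quadrics}

Here we fix the notation and state the known results that we use. Fields have characteristic
different from $2$, forms are nondegenerate, and $v$ is the $2$-adic valuation.
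We use freely the Cassels--Pfister subform theorem and the Arason--Pfister theorem, see~\cite{EKM}.

For a form $q$ over $F$ let $i_W(q)$ be its Witt index, and put
$$
S(q)=\{\dim(q_E)_\an\mid E/F\text{ a field extension}\}=\{k_0<k_1<\ldots<k_\hh\}.
$$
Thus $k_0$ is $0$ or $1$, and $\hh$ is the height. The \emph{higher Witt indices} are
$i_t=i_t(q)=(k_{\hh-t+1}-k_{\hh-t})/2$, $1\le t\le\hh$. Every $k\in S(q)$ is the dimension of an
anisotropic kernel $q'$ in the generic splitting tower of $q$, and $S(q')=S(q)\cap[0,k]$.
The field of definition of $q'$ is obtained from $F$ by passing successively to function fields
of forms of dimension greater than $k$~\cite{Kn}.

\begin{itemize}
\item[(Q1)] If $q$ is anisotropic of dimension $N\ge2$, then $i_1\le 2^{v(N-i_1)}$ \cite{Ka03}.

\item[(Q2)] If $\hh\ge2$, then $v(i_1)\ge\min(v(i_2),\ldots,v(i_\hh))-1$
(Karpenko, see \cite[Cor.~81.19]{EKM}).

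\item[(Q3)] If $p$ and $q$ are anisotropic and $p_{F(q)}$ is isotropic, then
$\dim p-i_W(p_{F(q)})\ge\dim q-i_1(q)$ \cite{KM}. If $\dim p\le2^m<\dim q$, then an anisotropic
form $p$ stays anisotropic over $F(q)$ \cite{Ho}.

\item[(Q4)] Let $\pi$ and $\rho$ be anisotropic Pfister forms. If $\dim\varphi$ is even, then
$\dim(\pi\otimes\varphi)_\an$ is divisible by $2\dim\pi$. For any $t\in F^\times$ the Witt index of
$\pi\perp t\rho$ is $0$ or a power of $2$ (\cite{EL}, see also \cite[\S~6]{EKM}).

\item[(Q5)] An anisotropic form of dimension at most $2^{s-1}$ becomes a subform of an anisotropic
$s$-fold Pfister form over a suitable field extension \cite{Ho}.

\item[(Q6)] One has $I^m(F)/I^{m+1}(F)\simeq\HH^m(F,\ZZ/2)$. A form $q$ belongs to $I^m(F)$ if and
only if $S(q)$ does not meet the interval $(0,2^m)$ \cite{OVV,Vo2}.
\end{itemize}

Let $q$ be anisotropic of dimension $N\ge2$, and let $X$ be its projective quadric. We consider
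Chow groups $\Ch$ and Chow motives with coefficients in $\ZZ/2$, write $\TT(u)$ for the Tate
motives, and denote by a bar the extension to an algebraic closure. The group $\Ch(\bar X)$ has
the basis $h^u$, $l_u$, $0\le u<\lfloor N/2\rfloor$, where $h$ is the hyperplane section and $l_u$
is the class of a linear subspace of dimension $u$. Accordingly $M(\bar X)$ is the sum of the
motives $\TT(u)$ and $\TT(N-2-u)$.

It is convenient to label these two motives by the integers $N-1-2u$ and $-(N-1-2u)$ respectively.
We call the labels \emph{cells}. So the cells are the nonzero integers $x\equiv N-1\pmod2$ with
$|x|<N$. A direct summand of $M(X)$ contains the cell $N-1-2u$ (resp., $-(N-1-2u)$) if its projector
involves $h^u\times l_u$ (resp., $l_u\times h^u$). The indecomposable summands of $M(X)$ define a
partition of the set of cells (\cite[\S~4]{Vi04}, \cite[\S~73]{EKM}). A union of parts of this
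partition will be called a \emph{closed} set for $q$.

For an integer $t\ge2$ put $t^*=2^s-t$, where $2^{s-1}<t\le2^s$. The \emph{chain} of an integer
$k\ge0$ is the decreasing sequence $k,\,k^*,\,k^{**},\ldots$, which stops at $0$ or $1$.

\begin{itemize}
\item[(M1)] If $\Lambda$ is closed for $q$ and $\dim(q_E)_\an=k\ge2$, then $\Lambda\cap(-k,k)$ is
closed for $(q_E)_\an$. For $0\le u<\lfloor N/2\rfloor$, the motive $\TT(u)$ is a summand of
$M(X_E)$ if and only if $i_W(q_E)>u$ (\cite[\S~2]{Vi04}, \cite[\S~72]{EKM}).

\item[(M2)] Let $t\ge2$ belong to the chain of $N$, and let $x$ be a cell with $t^*<x<t$. Then $x$ and
$x-t-t^*$ lie in the same indecomposable summand. This is Vishik's theorem on excellent
connections \cite[Thm.~1.3]{Vi11} in our notation.

\item[(M3)] Put $i=i_1$. There is a set $A\subseteq[0,\lfloor N/2\rfloor-i]$ containing $0$ such that
the cycle
$$
\sum_{u\in A}\bigl(h^u\times l_{u+i-1}+l_{u+i-1}\times h^u\bigr)
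$$
is defined over $F$, and its products with $h^j\times h^{i-1-j}$, $0\le j<i$, give the cells of
indecomposable summands. It is called the $1$-primordial cycle \cite[\S~73]{EKM}.

\item[(M4)] If $A\ne\{0\}$, then the least positive element of $A$ equals $i_1+\ldots+i_t$ for some
$1\le t<\hh$ \cite[\S~73]{EKM}. If, moreover, $i_2+\ldots+i_t$ is divisible by $2^{v(i_1)+2}$, then
$v(i_{t+1})\le v(i_1)+1$ (Karpenko, see \cite[\S~81]{EKM}). We need only the case $t=1$, which
says that if $v(i_2)\ge v(i_1)+2$, then $A$ does not meet the interval $(0,i_1+i_2)$.

\item[(M5)] Let $R$ be an indecomposable summand of $M(X)$ whose lowest Tate motive is $\TT(u)$, where
$u=i_1+\ldots+i_{t-1}$. Then $R(j)$ is a summand of $M(X)$ for $0\le j<i_t$ \cite[Thm.~4.13]{Vi04}.

\item[(M6)] If $q\in I^2(F)$, then every indecomposable summand of $M(X)$ is a Tate twist of the upper
indecomposable summand of $M(Y)$ for some projective homogeneous variety $Y$ \cite[Thm.~3.5]{Ka13}.
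\end{itemize}

\section{Combinatorial restrictions}\label{sec:comb}

In this section $q$ is an anisotropic form of dimension $N\ge2$, $i=i_1(q)$, and $b=v(N-i)$.
So $i\le2^b$ by (Q1). With $A$ as in (M3), put
$$
C=\{N-i-2u\mid u\in A\}.
$$
Then $N-i\in C$, and every $c\in C$ satisfies $c\ge i$. The product of the $1$-primordial cycle with
$h^j\times h^{i-1-j}$ equals
$$
\sum_{u\in A}\bigl(h^{u+j}\times l_{u+j}+l_{u+i-1-j}\times h^{u+i-1-j}\bigr).
$$
Writing $\delta=i-1-2j$, we see that the sets
$$
\Lambda_\delta=\{\delta+c\mid c\in C\}\cup\{\delta-c\mid c\in C\},
\qquad\delta=1-i,\,3-i,\,\ldots,\,i-1,
$$
are closed for $q$. Here the cells $\delta+c$ are positive and the cells $\delta-c$ are negative.

Denote by $T$ the union of the chains of all elements of $S(q)$. All elements of $T$ are congruent
to $N$ modulo $2$, and $t^*\in T$ whenever $t\in T$, $t\ge2$.

\begin{lem}\label{lem:refl}
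Let $c\in C$ and $t\in T$, $t\ge2$. If the open intervals $(c-i,c+i)$ and $(t^*,t)$ meet, then
$t+t^*-c\in C$.
\end{lem}
\begin{proof}
All four endpoints are congruent to $N$ modulo $2$, so the intersection contains a cell $x$.
We have $x=c+\delta\in\Lambda_\delta$ for some $\delta$. Choose $k\in S(q)$ whose chain contains $t$,
and an extension $E/F$ with $\dim(q_E)_\an=k$. By (M1) the set $\Lambda_\delta\cap(-k,k)$ is closed
for $(q_E)_\an$. Applying (M2) to this form, we get $x-t-t^*\in\Lambda_\delta$. This cell is negative,
so it equals $\delta-c'$ with $c'\in C$. Then $c'=t+t^*-c$.
\end{proof}

The next statement is a form of a result of Vishik~\cite[\S~2]{Vi11}. We include its short proof.

\begin{lem}\label{lem:chain}
The set $C$ contains all nonzero terms of the chain of $N-i$. In particular, $2^b\in C$.
\end{lem}
\begin{proof}
These terms are odd multiples of $2^b$, and the last one is $2^b$. We show by induction that each
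such term $c$ satisfies $c\in C$ and $c\pm i\in T$. For $c=N-i$ this holds because $N$ and $N-2i$
belong to $S(q)$.

Let $c>2^b$ be a term with these properties, and let $2^{s-1}<c<2^s$. Since $i\le2^b$, we have
$2^{s-1}\le c-i<c+i\le2^s$. Lemma~\ref{lem:refl} with $t=c+i$ gives $c^*=2^s-c\in C$. Further,
$c^*-i=(c+i)^*\in T$. Finally, $c^*+i$ equals $(c-i)^*$ if $c-i>2^{s-1}$, and equals $c-i$ otherwise.
So $c^*+i\in T$ as well.
\end{proof}

\begin{thm}\label{thm:gaps}
Let $q$ be an anisotropic form of dimension $N\ge2$, let $i=i_1(q)$ and $b=v(N-i)$. Then every element
of $S(q)$ differs from a multiple of $2^{b+1}$ by at most $2^b-i$.
\end{thm}
\begin{proof}
We have to show that no element of $S(q)$ is at distance less than $i$ from an odd multiple of $2^b$.
We prove this for the larger set $T$. Assume the contrary, and let $t\in T$ be minimal such that
$|t-c|<i$ for some odd multiple $c$ of $2^b$. Since $i\le2^b$, we have $c>0$.

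If $c>2^b$, take $s$ with $2^{s-1}<c<2^s$. Then $2^{s-1}<t<2^s$, so $t^*$ is at distance less than $i$
from $2^s-c$. The latter is an odd multiple of $2^b$, which contradicts the minimality of $t$.
Hence $c=2^b$. If $t>2^b$, then $t^*=2^{b+1}-t$ contradicts the minimality again. So $2^b-i<t\le2^b$.

We have $t\equiv N\equiv2^b-i\pmod2$, whence $t\ge2$. The intervals $(2^b-i,2^b+i)$ and $(t^*,t)$ meet.
By Lemmas~\ref{lem:chain} and~\ref{lem:refl} the number $t+t^*-2^b$ belongs to $C$. But $t\le2^b$
implies $t+t^*\le2^b$, while the elements of $C$ are positive.
\end{proof}

\begin{cor*}
In the setting of Theorem~{\rm\ref{thm:gaps}}, write $N-i=(2r+1)2^b$ and $e=2^b-i$.
\begin{enumerate}
\item The height of $q$ is at most $r(e+1)+\lfloor e/2\rfloor+1$.
\item If $i=2^b$, then all higher Witt indices of $q$ are divisible by $2^b$.
\end{enumerate}
\end{cor*}
\begin{proof}
We have $N=(r+1)2^{b+1}-e$. An element of $S(q)$ other than $N$ is congruent to $e$ modulo $2$ and lies
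within $e$ of $2^{b+1}j$, where $0\le j\le r$. There are $\lfloor e/2\rfloor+1$ such nonnegative integers
for $j=0$, and $e+1$ for each $j>0$. This gives (1). Part (2) is the case $e=0$ of the Theorem.
\end{proof}

For example, the sequence of Witt indices $(2,1,1,1,1,2)$ in dimension $16$ satisfies (Q1) and (Q2) at
every step, but does not occur.

\section{Binary motives}\label{sec:bin}

Throughout this section $F$ has characteristic $0$, $n\ge2$, $m\ge n+2$, and we put
$$
a=2^{n-2},\qquad d=2^{m-1}-1.
$$
Note that $2^m\ge16a$. In Lemmas~\ref{lem:binary}--\ref{lem:class} we assume that $q$ is an anisotropic
form over $F$ with
\begin{equation}\label{eq:bad}
S(q)=\{0,\ 4a,\ 2^m-4a,\ 2^m-2a\}.
\end{equation}
Then $N=2^m-2a$, the higher Witt indices are $i_1=a$, $i_2=2^{m-1}-4a$, $i_3=2a$, and $q\in I^n(F)$ by (Q6).

\begin{lem}\label{lem:binary}
The motive $M(X)$ has an indecomposable summand $R(a)$ with $\bar R\simeq\TT(0)\oplus\TT(d)$. For an
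extension $E/F$, the motive $R_E$ splits if $i_W(q_E)>a$.
\end{lem}
\begin{proof}
We use the notation of \S~\ref{sec:comb}. By Lemma~\ref{lem:chain} the set $C$ contains $2^m-3a$, $3a$
and $a$. Hence the union of the sets $\Lambda_\delta$ contains all cells $x$ with $|x|>2^m-4a$ or $|x|<4a$.
Since $v(i_2)=v(i_1)+2$, by (M4) it contains no other cells. Therefore the cells with $4a<|x|<2^m-4a$ are
the cells of a summand $M'$ of rank $2i_2$.

Let $R(a)$ be the indecomposable summand of $M'$ containing its lowest Tate motive $\TT(a)$. By (M5) the
motives $R(a+j)$, $0\le j<i_2$, are summands of $M(X)$. They are pairwise nonisomorphic, and their lowest
Tate motives lie in $M'$. By the Krull--Schmidt theorem their sum is a summand of $M'$, so $R$ has rank at
most $2$. The cell of $\TT(a)$ is $2^m-4a-1$. By (M2) with $t=N$, the motive $R(a)$ also contains the cell
$-4a-1$, which is $\TT(a+d)$. The last assertion follows from (M1).
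\end{proof}

By (M6) we may regard $R$ as the upper summand of $M(Y)$, where $Y$ is a projective homogeneous variety.
If $R_E$ splits, then $Y_E$ has a zero-cycle of odd degree.

For a smooth projective variety $Z$ of dimension $k$, denote by $s_k(Z)$ its additive Chern number; for
$k=0$ this is the degree. Recall that for $k>0$ the number $s_k$ vanishes on products of varieties of
positive dimension, and that it takes only even values when $k=2^j-1>0$.

\begin{lem}\label{lem:nu}
For every $0\le j\le m-2$ there is a morphism $Z\to Y$, where $Z$ is a smooth projective variety of
dimension $k=2^j-1$ with $s_k(Z)\not\equiv0\pmod4$.
\end{lem}
\begin{proof}
We use algebraic cobordism $\Omega_*$~\cite{LM}, whose coefficient ring over any field of characteristic
$0$ is the Lazard ring $\LL$. The composite $M(X)\to R(a)\to M(Y)(a)$ is given by a cycle on $X\times Y$.
Lift this cycle to a homogeneous element of $\Omega_*(X\times Y)$. Applying the lifted correspondence and
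pushing forward to the point, we get an $\LL$-linear map
$$
\phi\colon\Omega_*(\bar X)\to\LL_{*-a}.
$$
If $z$ is defined over $F$, then $\phi(z)$ is an integral combination of classes of smooth projective
$F$-varieties mapping to $Y$. Let $l_u$ now stand for the cobordism class of a linear subspace. Then
$\phi(l_u)=0$ for $u<a$, and $\phi(l_a)$ is an odd integer.

Let $z$ be the class of a smooth linear section of $X$ of dimension $a+k$. Since $a+k<(\dim X)/2$, over
$\bar F$ the class $z$ is an $\LL$-linear combination of the $l_u$. Pushing forward to the ambient projective
space, we find that
$$
z=\sum_{t\ge0}b_t\,l_{a+k-t},
$$
where $\sum_{t\ge0}b_tx^{t+1}$ is the $2$-series of the universal formal group law. Here $b_0=2$ and
$b_t\in\LL_t$. Thus $\phi(z)=\sum_{t=0}^kb_t\,\phi(l_{a+k-t})$.

If $k=0$, this is twice an odd integer. If $k>0$, the term with $t=0$ has $s_k\equiv0\pmod4$, and the terms
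with $0<t<k$ have $s_k=0$. A quadric of dimension $k$ has the class $\sum_tb_t[\mathbb P^{k-t}]$ and has
$s_k=2(k+2-2^k)$, while $s_k(\mathbb P^k)=k+1$. So $s_k(b_k)=2-2^{k+1}$. In both cases
$s_k(\phi(z))\equiv2\pmod4$, and the Lemma follows.
\end{proof}

The following argument is that of Izhboldin and Vishik~\cite[\S~6]{IV}, who treated upper summands of
quadrics; see also Semenov~\cite{Se}. Lemma~\ref{lem:nu} takes over the role played there by subquadrics.

\begin{lem}\label{lem:class}
There is a nonzero class $\beta\in\HH^m(F,\ZZ/2)$ such that $\beta_E=0$ whenever $i_W(q_E)>a$.
\end{lem}
\begin{proof}
We work in Voevodsky's category of motives with coefficients in $\ZZ/2$. Let $\XX$ be the \v Cech simplicial
scheme of $Y$, and let $\tilde\XX$ be the cone of its projection to the point. Since $R$ is a summand of
$M(Y)$, we have $R\otimes M(\XX)\simeq R$. The top Tate motive of $\bar R$ is given by a power of $h$, hence
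by a morphism $\ZZ/2(d)[2d]\to R$ defined over $F$. Together with $R\to M(Y)\to M(\XX)$ it yields a sequence
$M(\XX)(d)[2d]\to R\to M(\XX)$. The composite is zero because $d>0$, and the sequence is split exact over
any field over which $Y$ has a point. As in the proof of \cite[Thm.~4.4]{Vo2}, we obtain a distinguished
triangle
$$
M(\XX)(d)[2d]\to R\to M(\XX)\xrightarrow{\ \mu\ }M(\XX)(d)[2d+1].
$$
Here $\mu\in\HH^{2d+1,d}(\XX)$, and $\mu\ne0$ since $R$ is indecomposable.

For $p>2w$ we have $\HH^{p,w}(R)=0$, so $\HH^{p,w}(\XX)$ is a quotient of $\HH^{p-2d-1,w-d}(\XX)$. In
particular, $\HH^{p,w}(\XX)=0$ if $p>2w$ and $w<d$. Let $Q_j$ be the Milnor operation of bidegree
$(2^{j+1}-1,\,2^j-1)$. Then $Q_j\mu$ lies in a quotient of $\HH^{2^{j+1}-1,2^j-1}(\XX)$, and hence
$Q_j\mu=0$ for $j\le m-2$.

For $p>w$ we identify $\HH^{p,w}(\XX)$ with $\tilde\HH^{p+1,w}(\tilde\XX)$. The operations
$Q_0,\ldots,Q_{m-2}$ generate an exterior algebra \cite[\S~13]{Vo1}. By \cite[Thm.~3.2]{Vo2}, the existence of
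a morphism $Z\to Y$ as in Lemma~\ref{lem:nu} implies that the kernel of $Q_j$ on $\tilde\HH^{*,*}(\tilde\XX)$
equals its image. A bounded below graded module over an exterior algebra on generators of distinct degrees,
on which each generator has this property, is free~\cite{AM}. In a free module an element killed by all the
generators is divisible by their product. So $\mu=Q_0\cdots Q_{m-2}\gamma$, and comparing bidegrees we may
take $\gamma\in\HH^{m,m-1}(\XX)$.

By the main results of~\cite[\S~6]{Vo2}, the natural map
$$
\HH^{m,m-1}(\XX)\to\HH^m_{\text{\'et}}(\XX,\ZZ/2)=\HH^m(F,\ZZ/2)
$$
is injective. Let $\beta\ne0$ be the image of $\gamma$. If $i_W(q_E)>a$, then $Y_E$ has a zero-cycle of odd
degree, so $M(\XX_E)\simeq\ZZ/2$. Then $\gamma_E$ lies in $\HH^{m,m-1}(E)=0$.
\end{proof}

\begin{prop}\label{prop:excl}
Let $n\ge2$ and $m\ge n+2$. No form over a field of characteristic $0$ has the splitting pattern
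$\{0,\,2^n,\,2^m-2^n,\,2^m-2^{n-1}\}$.
\end{prop}
\begin{proof}
Assume that an anisotropic form $q$ satisfies~\eqref{eq:bad}. Take $\beta$ from Lemma~\ref{lem:class} and a
form $\psi\in I^m(F)$ with the class $\beta$. Since $\psi\notin I^{m+1}(F)$, the last nonzero kernel of $\psi$
is similar to an anisotropic $m$-fold Pfister form $\pi$, whose class is $\beta$. Pass to the field of
definition of this kernel. Then go up the generic splitting tower of $q\perp-\pi$ until the anisotropic part
$w$ has dimension at most $2^m$, and call the resulting field $E$. We have only used function fields of forms
of dimension greater than $2^m$. So $q_E$ and $\pi_E$ are anisotropic by (Q3).

Put $L=E(q)$ and $q_1=(q_L)_\an$. The dimension of $q_1$ belongs to $S(q)$, and (Q1) excludes the values $0$
and $4a$. Hence $\dim q_1=2^m-4a$ and $\dim q-i_1(q_E)=2^m-3a$. Since $2^{m-1}<2^m-3a$, the form $\pi_L$ is
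anisotropic by (Q3). On the other hand, $\beta$ vanishes over $L(q_1)$, so $\pi$ is hyperbolic there. By the
subform theorem $t\pi_L\simeq q_1\perp\sigma$ for some $t\in L^\times$ and some form $\sigma$ of dimension $4a$.

In the Witt ring of $L$ we have $w+\sigma=t\pi-\pi\in I^{m+1}(L)$. As $\dim w+\dim\sigma<2^{m+1}$, this class
is zero. So $\dim(w_L)_\an\le4a$. If $w_L$ were isotropic, (Q3) would give
$$
2^m-3a\le\dim w-i_W(w_L)=\frac{\dim w+\dim(w_L)_\an}2\le2^{m-1}+2a,
$$
which is false. Therefore $\dim w\le4a=2^n$.

Since $w\in I^n(E)$, the form $w$ is zero or similar to an $n$-fold Pfister form. Now $q_E\simeq(\pi\perp w)_\an$
has dimension $2^m-2a$. So $w\ne0$, and $\pi\perp w$ has Witt index $3a$. This contradicts (Q4).
\end{proof}

\section{Patterns of height three}\label{sec:three}

We build a splitting pattern from the bottom up. Let $k<k'$ be consecutive elements of it. Apply (Q1) to the
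kernel of dimension $k'$, with $i=(k'-k)/2$ and $b=v(k+i)$. Since $0<i\le2^b$, the number $k+i$ is the least
multiple of $2^b$ exceeding $k$, and it is an odd multiple. In other words, \emph{the $b$-th binary digit of $k$
is zero, and}
\begin{equation}\label{eq:step}
k'=k+2i,\qquad i=2^b-(k\bmod2^b).
\end{equation}
If $2^b>k$, then $k'=2^{b+1}-k$, and we say that $k'$ is a \emph{reflection} of $k$.

We first recover the known lists in heights one and two~\cite{Kn,Vi00}.

\begin{lem}\label{lem:two}
Let $\{k_0<k_1<\ldots\}$ be a splitting pattern. If $k_0=0$, then $k_1=2^n$ with $n\ge1$, and $k_2$, if it
exists, is one of
$$
2^m-2^n\ \ (m\ge n+2),\qquad2^{n+1},\qquad3\cdot2^{n-1}\ \ (n\ge2).
$$
If $k_0=1$, then $k_1=2^n-1$ with $n\ge2$, and $k_2$, if it exists, equals $2^m-2^n+1$ with $m\ge n+1$.
\end{lem}
\begin{proof}
By~\eqref{eq:step} the numbers $0$, $1$ and $2^n-1$ can be followed only by their reflections. The number $2^n$
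can also be followed by $2^n+2^{b+1}$ with $b<n$, and then $b\ge n-2$ by (Q2).
\end{proof}

\begin{thm}\label{thm:three}
Let $q$ be a form of height three over a field of characteristic $0$, and let $S(q)=\{k_0<k_1<k_2<k_3\}$. Then
either $(k_1,k_2)$ is as in Lemma~{\rm\ref{lem:two}} and $k_3=2^s-k_2$ for some $s$ with $2^{s-1}>k_2$, or
$(k_1,k_2,k_3)$ is one of the following triples:
\begin{enumerate}
\item\label{it:1} $(2^n,\ 2^m-2^n,\ 2^m)$, where $n\ge1$, $m\ge n+2$;
\item\label{it:2} $2^r\cdot(2,\,4,\,6)$, where $r\ge0$;
\item\label{it:3} $2^r\cdot(4,\,8,\,10)$, where $r\ge0$;
\item\label{it:4} $2^r\cdot(4,\,6,\,8)$, where $r\ge0$;
\item\label{it:5} $2^r\cdot(8,\,12,\,14)$, where $r\ge0$;
\item\label{it:6} $(2^n-1,\ 2^m-2^n+1,\ 2^m-1)$, where $n\ge2$, $m\ge n+1$;
\item\label{it:7} $(2^n-1,\ 2^n+1,\ 3\cdot2^{n-1}-1)$, where $n\ge3$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $q$ is anisotropic and that $k_3$ is not a reflection of $k_2$. So $k_3$ is obtained from
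$k_2$ by~\eqref{eq:step} with $2^b\le k_2$. We go through the cases of Lemma~\ref{lem:two}. In the three even
cases $k_2$ is divisible by $2^b$, so $i_1=2^b$ and $k_3=k_2+2^{b+1}$.

In the case $(k_1,k_2)=(2^n,\,2^m-2^n)$ we have $b\le n-1$, and (Q2) gives $b\ge n-2$. The value $b=n-1$
leads to~\eqref{it:1}. The value $b=n-2$ is excluded by Proposition~\ref{prop:excl}.

In the case $(k_1,k_2)=(2^n,\,2^{n+1})$ we have $b\le n$, and (Q2) gives $b\ge n-2$. If $b=n$, then by
Theorem~\ref{thm:gaps} all elements of $S(q)$ are divisible by $2^{n+1}$, which fails for $k_1$. The values
$b=n-1$ and $b=n-2$ lead to~\eqref{it:2} and~\eqref{it:3}.

In the case $(k_1,k_2)=(2^n,\,3\cdot2^{n-1})$ we have $b\le n-2$, and (Q2) gives $b\ge n-3$. These values lead
to~\eqref{it:4} and~\eqref{it:5}.

Finally, let $(k_1,k_2)=(2^n-1,\,K+1)$, where $K=2^m-2^n$. Then $1\le b\le n-1$ and $k_3=K+2^{b+1}-1$. The
value $b=n-1$ leads to~\eqref{it:6}, so assume that $b\le n-2$. Choose $c\in F^\times$ such that
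$p=q\perp\langle c\rangle$ has trivial discriminant. Over every extension the dimensions of the anisotropic
parts of $p$ and $q$ differ by $1$. The least positive element of $S(p)$ is a power of $2$ different from $2$,
so it equals $2^n$. All larger elements of $S(p)$ lie in $[K,\,K+2^{b+1}]$, and at least one of them exceeds
$K$, since $k_3-1>K$.

If $m=n+1$, then $K=2^n$. Lemma~\ref{lem:two} applied to $p$ gives $2^{b+1}\ge2^{n-1}$, so $b=n-2$ and we
get~\eqref{it:7}. If $m\ge n+2$, then by Lemma~\ref{lem:two} the element of $S(p)$ following $2^n$ is $K$. By
the even case treated above, the element following $K$ is at least $2^m=K+2^n$. This exceeds $K+2^{b+1}$, a
contradiction.
\end{proof}

\section{Existence of patterns}\label{sec:exist}

In this section $F$ is an arbitrary field of characteristic different from $2$. By a \emph{family} we mean a
diagonal form $w$ over $F(x_1,\ldots,x_r)$ whose entries are monomials in the variables with coefficients in
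$F^\times$. A \emph{member} of the family is a form $w(c)$ obtained by substituting for the variables nonzero
elements $c_1,\ldots,c_r$ of some extension $E/F$. Below, the forms called \emph{generic} have independent
variables as their entries or, for Pfister forms, as their slots.

\begin{lem}\label{lem:family}
For a family $w$, the set $S(w)$ consists of the dimensions of the anisotropic parts of its members.
\end{lem}
\begin{proof}
Every scalar extension of $w$ is a member. Conversely, given a member $w(c)$ over $E$, embed
$F(x_1,\ldots,x_r)$ into $E'=E((z_1))\ldots((z_r))$ by $x_j\mapsto c_j(1+z_j)$. The elements $1+z_j$ are
squares, so $w_{E'}\simeq w(c)_{E'}$. It remains to note that anisotropic forms over $E$ stay anisotropic
over $E'$.
\end{proof}

Since every initial segment of $S(w)$ is the pattern of a kernel of $w$, it suffices to produce families whose
patterns begin in the required way. To exhibit members of a given anisotropic dimension we use the fact that a
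form whose entries are, up to sign, distinct squarefree monomials in independent variables is anisotropic.

\begin{thm}\label{thm:sharp}
Let $N>i\ge1$ be integers such that $i\le2^b$, where $b=v(N-i)$. Over some extension of $F$ there is an
anisotropic form $q$ of dimension $N$ with $i_1(q)=i$ such that $S(q)$ consists of all integers
$k\equiv N\pmod2$, $0\le k\le N$, which differ from a multiple of $2^{b+1}$ by at most $2^b-i$.
\end{thm}
\begin{proof}
Write $N-i=(2r+1)2^b$ and $e=2^b-i$, so that $N=(r+1)2^{b+1}-e$. Consider the family
$w=(\pi\otimes\varphi)\perp\eta$. Here $\pi$ is a generic $b$-fold Pfister form, and $\varphi$ and $\eta$ are
generic forms of dimensions $2r+2$ and $e$. By (Q4) every element of $S(w)$ can be written as $2^{b+1}j+\delta$,
where $0\le j\le r+1$, $|\delta|\le e$ and $\delta\equiv e\pmod2$.

Conversely, each nonnegative number of this shape occurs. Replace $\varphi$ by the sum of a generic form
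$\varphi_0$ of dimension $2j$ and a hyperbolic form. Replace $\eta$ by the sum of a form $\eta_0$ of dimension
$|\delta|$ and a hyperbolic form. We take $\eta_0$ generic if $\delta\ge0$, and we take it to be a subform of
$-\pi\otimes\varphi_0$ if $\delta<0$. The resulting member has anisotropic part of dimension $2^{b+1}j+\delta$.

In particular $N\in S(w)$, and the preceding element of $S(w)$ is $2^{b+1}r+e=N-2i$. The kernel of $w$ of
dimension $N$ is the required form.
\end{proof}

So the bound for the height in the Corollary to Theorem~\ref{thm:gaps} is attained for every admissible pair
$(N,i)$.

\begin{thm}\label{thm:exist}
Every pattern listed in Theorem~{\rm\ref{thm:three}} is the splitting pattern of an anisotropic form over some
extension of $F$.
\end{thm}
\begin{proof}
For $m\ge n\ge1$ put $w_{m,n}=\pi\perp t\rho$, where $\pi$ and $\rho$ are generic Pfister forms of folds $m$ and
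$n$, and $t$ is one more variable. We claim that
$$
S(w_{m,n})=\{0,\ 2^n,\ 2^m,\ 2^m+2^n\}\cup\{2^m+2^n-2^{j+1}\mid0\le j\le n\}.
$$
One inclusion follows from (Q4). The first four numbers are obtained by making both, one or none of the two
Pfister forms hyperbolic. The remaining ones are obtained by taking $t=-1$ and letting $\pi$ and $\rho$ have
exactly $j$ slots in common.

For $m\ge n+2$ this set begins with the pattern~\eqref{it:1}. For $m=n+1\ge3$ it begins with~\eqref{it:3}, and
for $m=n\ge3$ it begins with~\eqref{it:5}. The pattern~\eqref{it:2} is the case $N=6\cdot2^r$, $i=2^r$ of
Theorem~\ref{thm:sharp}.

For~\eqref{it:4} take the product of $w_{2,2}$ and a generic $r$-fold Pfister form. It is a member of the family
$w_{r+2,r+2}$, so its pattern does not contain $2^{r+1}$. By (Q4) the pattern consists of multiples of $2^{r+1}$.
The values $4\cdot2^r$, $6\cdot2^r$ and $8\cdot2^r$ come from the members of $w_{2,2}$ described above.

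For~\eqref{it:6} take the family $\pi\perp t\rho'$, where $\rho=\langle1\rangle\perp\rho'$ and $m>n\ge2$. The
members in which $\pi$ or $\rho$ is hyperbolic give the dimensions $1$, $2^n-1$ and $2^m\pm1$, and all of these
occur. Let both forms be anisotropic, and let $\iota$ be the Witt index of $\pi\perp t\rho'$. If
$\iota\le2^{n-1}$, the anisotropic part has dimension at least $2^m-1$. If $\iota>2^{n-1}$, then $\pi\perp t\rho$
has Witt index $2^n$ by (Q4). Hence $\iota=2^n-1$, and the dimension is $2^m-2^n+1$. This happens when $\rho$
divides $\pi$ and $t=-1$.

For~\eqref{it:7} take $w_{n,n}\perp\langle x\rangle$, where $x$ is a new variable. Its pattern consists of the
positive numbers $k\pm1$ with $k\in S(w_{n,n})$. For $n\ge3$ it begins with $1$, $2^n-1$, $2^n+1$,
$3\cdot2^{n-1}-1$.

It remains to treat reflections. Every pattern $\{k_0,k_1,k_2\}$ from Lemma~\ref{lem:two} is an initial segment
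of one of the patterns just constructed. So, after enlarging $F$, it is the pattern of an anisotropic form
$\varphi$ of dimension $k_2$. Let $2^{s-1}>k_2$, and consider the family $\pi\perp-\varphi$ with $\pi$ a generic
$s$-fold Pfister form. The members with $\pi$ hyperbolic give exactly the dimensions $k_0$, $k_1$, $k_2$. The
other members give dimensions at least $2^s-k_2$, and this value occurs by (Q5).
\end{proof}

\end{document}
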